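\documentclass[11pt,letterpaper]{article}
\usepackage[margin=0.8in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{prop}{Proposition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}
\title{Coded Prefetching with More Files than Users}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a coded prefetching scheme for caching systems with $K$ users and $N>K$ files, where the best known rates have so far been those of uncoded prefetching. Each user stores linear combinations from which it can eliminate the unrequested files on its own, whichever they turn out to be. When $K<N<3K/2$, the scheme beats all uncoded prefetching at every cache size $0<M<N/K$. Among linear schemes that transmit only requested files, its first tradeoff segment is exactly optimal and the threshold $3K/2$ is sharp. For arbitrary linear schemes, as $K\to\infty$ with $N/K\to c\geq1$, we determine the normalized rate within a factor $25/24$. We determine it exactly at a range of the new points, at the Maddah-Ali--Niesen corner points, and at every cache size when $c=1$.
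\end{abstract}

\section{Introduction}

A cache lets a network move traffic from busy hours to quiet ones. Its contents must be chosen before anyone knows what will be needed, so one has to decide both what to store and in what form.

In the model of Maddah-Ali and Niesen \cite{MN}, a server holds $N$ files of equal size, and each of $K$ users has a cache that is $M$ files large. The caches are filled first. Each user then requests one file, and the server answers all requests with one broadcast that is at most $R$ files long. The scheme of \cite{MN} stores file segments uncoded. For $N\geq K$ no other uncoded prefetching does better \cite{WTP,YMA1}.

Storing linear combinations is known to help when $N\leq K$. Gains of this kind were found by Chen, Fan and Letaief \cite{CFL}, Tian and Chen \cite{TC}, Mohammadi Amiri and G\"und\"uz \cite{AG}, G\'omez-Vilardeb\'o \cite{GV}, and Zhang and Tian \cite{ZT}. For $N>K$ the known results point the other way. Uncoded prefetching is optimal for two users \cite{Tian}. It is optimal for $M\leq N/K$ once $N\geq K(K+1)/2$, and it is always within a factor $2.00884$ of the optimum \cite{YMA2}. To our knowledge, whether it is optimal for $K<N<K(K+1)/2$ has remained open, even for four files and three users. The difficulty is that at least $N-K$ files are always left unrequested, and they contaminate the cached combinations in which they occur.

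In this work we show that uncoded prefetching is not optimal when $K<N<3K/2$. We start from the idea of Tian and Chen \cite{TC}: regard unwanted segments in a cache as interference, give the combinations a maximum distance separable (MDS) structure so that every interference pattern can be eliminated, and evaluate the design by counting ranks. Here the unknown pattern is the set of unrequested files. We place the MDS structure across the files, so that a user can remove any $N-K$ of them without help from the server. The same kind of rank count, applied to MDS mixtures of the caches and the broadcast, also gives our outer bounds.

The closest earlier scheme is that of \cite{GV}. Our cache reduces to his on every set of $K$ files, and our delivery steps are his. His rate formula is stated for $N\leq K$. Evaluated beyond that range, it would already give a gain for $N<(4K-1)/3$, though not for $(N,K)=(4,3)$. The space that we cache is the dual of a determinant code \cite{EM}, a family designed for distributed storage, and we describe it by exterior algebra as in \cite{DLW}. A different extension of \cite{TC}, to an unknown set of active users, appears in \cite{Tun}.

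Section \ref{sec:main} states the results and Section \ref{sec:pre} collects the background. Two examples are given in Section \ref{sec:ex}. The scheme is presented in Section \ref{sec:scheme} and analyzed in Section \ref{sec:proof}. Section \ref{sec:outer} proves the outer bounds, and Section \ref{sec:con} concludes. Three technical lemmas are proved in the appendix.

\section{Main Theorems}\label{sec:main}

\begin{theorem}\label{th:ach}
For $N\geq K\geq 2$, a linear scheme achieves each of the pairs
\begin{equation}
(M_g,R_g)=\left(\frac1g+\frac{N-K}{K},\; K-\frac{K+1}{g+1}\right),\qquad g=1,2,\ldots,K.
\end{equation}
Its broadcast depends only on the requested files.
\end{theorem}

For $g=1$ this is the first nontrivial point of \cite{MN}, and for $N=K$ these are the points of \cite{GV}. The rate saved per unit of memory is
\begin{equation}
\sigma_g=\frac{K-R_g}{M_g}=\frac{gK(K+1)}{(g+1)\,(K+g(N-K))}.
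\end{equation}
Direct comparison shows that $\sigma_{g+1}>\sigma_g$ if and only if $g(g+1)(N-K)<K$. For $N>K$, the maximum is thus attained at the least positive integer $g^*$ with $g^*(g^*+1)(N-K)\geq K$.

\begin{corollary}\label{cor:gain}
If $K<N<3K/2$, then uncoded prefetching is strictly suboptimal at every $M\in(0,N/K)$.
\end{corollary}

Table \ref{tab:gain} gives some values. When $N-K=o(K)$, the ratio $\sigma_{g^*}/\sigma_1$ tends to $2$, so a small cache becomes twice as effective.

\begin{table}[tb]
\centering
\caption{The point $g=g^*$ compared with the best uncoded prefetching.\label{tab:gain}}
\begin{tabular}{|c||c|c|c|c|}
\hline
$(N,K)$ & $g^*$ & $M$ & new rate & uncoded rate\\\hline
$(4,3)$ & $2$ & $5/6$ & $5/3$ & $7/4$\\\hline
$(11,10)$ & $3$ & $13/30$ & $29/4$ & $47/6$\\\hline
$(101,100)$ & $10$ & $11/100$ & $999/11$ & $189/2$\\\hline
\end{tabular}
\end{table}

\begin{theorem}\label{th:exact}
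Let $N>K\geq2$. Every linear scheme whose broadcast depends only on the requested files satisfies
\begin{equation}
R\geq K-\sigma_{g^*}M.
\end{equation}
The bound is attained for $0\leq M\leq M_{g^*}$. In this class, the scheme of \cite{MN} is therefore optimal on $[0,N/K]$ if and only if $N\geq 3K/2$.
\end{theorem}

The second outer bound covers all linear schemes. For $c\geq1$ let
\begin{equation}
m_c(0)=0,\qquad m_c(a)=a+(c-1)\max(1,a)\quad (a>0),
\end{equation}
and let $f_c$ be the lower convex envelope of the points $(m_c(a),1/(1+a))$, $a\geq0$. Put $a_0=\min(1,\sqrt{c-1})$ and $b_0=a_0+c-1$. Drawing the tangent from $(0,1)$ gives
\begin{equation}\label{eq:f}
f_c(M)=\begin{cases}
1-\dfrac{a_0M}{(1+a_0)b_0}, & 0\leq M<b_0,\\[2mm]
1/(M+2-c), & b_0\leq M\leq c,\\
c/(c+M), & M\geq c.
\end{cases}
\end{equation}

\begin{theorem}\label{th:asym}
For every $\epsilon>0$ there is a $K_0$ such that, for all $N\geq K\geq K_0$ and all $M$, every linear scheme over any finite field satisfies
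\begin{equation}
R\geq K\,\big(f_{N/K}(M)-\epsilon\big).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:asym}
Let $R_{\rm lin}(M)$ be the infimum of the rates of linear schemes. Fix $M$, and let $K\to\infty$ with $N\geq K$ and $N/K\to c$. Every limit point of $R_{\rm lin}(M)/K$ lies in $[f_c(M),\frac{25}{24}f_c(M)]$. The limit equals $f_c(M)$ in each of the following cases:
\begin{enumerate}
\item $M=1/g+c-1$ for an integer $g\geq1$ with $c\leq1+1/g^2$, where Theorem \ref{th:ach} is optimal;
\item $M=tc$ for an integer $t\geq0$, or $c\geq2$ and $M\leq c$, where the scheme of \cite{MN} is optimal;
\item $c=1$ and $M$ arbitrary, where the limit is $1/(1+M)$.
\end{enumerate}
\end{corollary}

For comparison, take $N=K$ and $M=1$. The bound in \cite[Theorem 2]{YMA2}, which also covers nonlinear schemes, gives at most $(\sqrt2-1)K+o(K)$. Theorem \ref{th:asym} gives $K/2-o(K)$, and this is attained.

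\section{Preliminaries}\label{sec:pre}

\subsection{Known Tradeoffs}

\begin{theorem}[\cite{MN,WTP,YMA1}]\label{th:MN}
For all $N$ and $K$, a linear scheme achieves $\left(\frac{tN}{K},\frac{K-t}{t+1}\right)$ for $t=0,1,\ldots,K$. When $N\geq K$, the lower convex envelope of these points is the optimal tradeoff under uncoded prefetching.
\end{theorem}

\subsection{Linear Schemes}

Write $[n]=\{1,\ldots,n\}$. A file consists of $F$ symbols of $\F_q$. We identify file $n$ with the $F$-dimensional space $W_n$ of linear combinations of its symbols. Let $W_D=\bigoplus_{n\in D}W_n$ and $W=W_{[N]}$, and let $\pi_n$ be the projection onto $W_n$. A linear scheme consists of subspaces $Z_k\subseteq W$ of dimension at most $MF$ and, for every demand $d\in[N]^K$, a subspace $X\subseteq W$ of dimension at most $RF$ such that
\begin{equation}\label{eq:dec}
W_{d_k}\subseteq X+Z_k,\qquad k\in[K].
\end{equation}
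The broadcast depends only on the requested files if $X\subseteq W_{\{d_1,\ldots,d_K\}}$. Extending the field changes neither dimensions nor \eqref{eq:dec}, and we do so freely in the outer bounds.

\subsection{MDS Codes and Polynomials}

Let $t_\lambda(\theta)=(1,\theta,\ldots,\theta^{\lambda-1})$. Any $\lambda$ such vectors with distinct $\theta$ are linearly independent, so they are the columns of a generator matrix of an MDS code. We write $\Lambda^pV$ for the $p$-th exterior power of $V$. The wedge products of the $p$-subsets of a basis of $V$ form a basis of $\Lambda^pV$. We also need the Schwartz--Zippel lemma with multiplicities.

\begin{lemma}[\cite{DKSS}]\label{lem:SZ}
Let $p$ be a nonzero polynomial in $j$ variables of total degree at most $\Delta$, and let $\Gamma$ be a finite subset of the field. The multiplicities of $p$ at the points of $\Gamma^j$ sum to at most $\Delta|\Gamma|^{j-1}$.
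\end{lemma}

\section{Two Examples}\label{sec:ex}

\subsection{A Code for $(N,K)=(4,3)$: Eliminating the Unrequested File}

Call the files $A,B,C,D$, and attach to them the four elements $a,b,c,d$ of $\F_4$. Each file has six symbols, arranged as three polynomials of degree at most one. Thus $A=(A_1,A_2,A_3)$, and likewise for the other files. For each pair of files, user $k$ forms one sum:
\begin{align*}
&A_k(b)+B_k(a),\quad A_k(c)+C_k(a),\quad A_k(d)+D_k(a),\\
&B_k(c)+C_k(b),\quad B_k(d)+D_k(b),\quad C_k(d)+D_k(c).
\end{align*}
Multiply the first sum by $a+b$, the second by $a+c$, and so on. The results add up to zero, because $\sum_{x\in\F_4}x^e=0$ for $e=0,1,2$. Five stored symbols therefore give all six sums, and $M=5/6$.

For the demand $(A,B,C)$ the users ignore the sums that contain $D$. The server sends
\begin{align*}
&B_1(a),\ C_1(a),\ A_2(b),\ C_2(b),\ A_3(c),\ B_3(c),\\
&A_2(c)+A_3(b),\quad B_1(c)+B_3(a),\quad C_1(b)+C_2(a),\quad A_2(c)+B_1(c)+C_1(b).
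\end{align*}
The first line gives user 1 the symbols $A_2(b)$ and $A_3(c)$. It also clears the interference from $A_1(b)$ and $A_1(c)$ in the cache. The cached sum $B_1(c)+C_1(b)$ and the last transmission give $A_2(c)$, which in turn gives $A_3(b)$. User 1 now has two values of each polynomial $A_k$, and so it has $A$. The other two users proceed in the same way, and $R=10/6$.

The choice of $D$ as the unrequested file played no role. Any two values determine a polynomial of degree at most one, so every set of three files looks the same to the server.

\subsection{Pairwise Sums in General: Where $3K/2$ Comes From}

For general $(N,K)$, let each file consist of $K$ polynomials $w_{n,k}$ of degree at most $K-2$, so that $F=K(K-1)$. Choose distinct points $\xi_n$ in a field of characteristic two. User $k$ needs the $\binom N2$ sums $w_{n,k}(\xi_m)+w_{m,k}(\xi_n)$. All of them vanish when $w_{n,k}(\xi)=S(\xi_n,\xi)$ for a symmetric polynomial $S$ of degree at most $K-2$ in each variable. This is the product-matrix code of \cite{RSK}, of dimension $\binom K2$. The sums thus have rank at most $N(K-1)-\binom K2$, and $M=N/K-1/2$ suffices.

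The delivery saves $(K+1)/3$ files, regardless of $N$. With the same memory, uncoded prefetching saves $\frac{K+1}{2}\left(1-\frac{K}{2N}\right)$. This is smaller exactly when $N<3K/2$.

\section{The General Coding Scheme}\label{sec:scheme}

Fix $g\in[K]$. Let $q\geq N$ be a power of two, choose distinct $\xi_1,\ldots,\xi_N\in\F_q$, and put $\psi_n=t_{K-1}(\xi_n)$. For $B\subseteq[N]$ let $\psi_B=\bigwedge_{m\in B}\psi_m$. No signs arise in characteristic two. Each file has
\begin{equation}
F=K\binom{K-1}{g-1}=g\binom Kg
\end{equation}
symbols. We regard file $n$ as $K$ linear functionals $w_{n,1},\ldots,w_{n,K}$ on $\Lambda^{g-1}\F_q^{K-1}$. Below, $A$ always denotes a set of $g$ files. For $n\in A$ define the segment
\begin{equation}
x_{n,k,A}=w_{n,k}(\psi_{A\setminus\{n\}}).
\end{equation}

\subsection{Caching Strategy}

User $k$ stores a basis of the span of the combinations
\begin{equation}
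z_{k,A}=\sum_{n\in A}x_{n,k,A},\qquad A\subseteq[N].
\end{equation}
It can then compute every $z_{k,A}$.

\subsection{Transmission Strategy}

Let $P$ be the set of requested files, and choose $D\supseteq P$ with $|D|=K$. Only segments $x_{n,k,A}$ with $n\in P$ and $A\subseteq D$ are used. To \emph{link} a group of segments means to pick one as its representative and send the sum of the representative with each of the others. Linking costs one symbol less than the size of the group, and afterwards any one member determines the whole group.

\begin{itemize}
\item Step 1: Send $x_{n,k,A}$ uncoded if $A\not\subseteq P$, or if $A\subseteq P$ and $d_k\in A\setminus\{n\}$.
\item Step 2: For each $A\subseteq P$ and $n\in A$, link the group $\{x_{n,k,A}:d_k=n\}$.
\item Step 3: For each $H\subseteq P$ with $|H|=g+1$ and each $n\in H$, link the group
\[
\{x_{n,k,H\setminus\{d_k\}}: d_k\in H\setminus\{n\}\},
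\]
and call its representative $s_{n,H}$. Then send $\sum_{n\in H}s_{n,H}$ for each $H$.
\end{itemize}

Each segment in use belongs to exactly one step. Those not sent in Step 1 have $A\subseteq P$. They belong to Step 2 if $d_k=n$, and to Step 3, with $H=A\cup\{d_k\}$, if $d_k\notin A$. No group is empty, since every file in $P$ is requested.

\section{Proof of Theorem \ref{th:ach}}\label{sec:proof}

The theorem follows from two propositions.

\subsection{Correctness}

\begin{prop}
Every user recovers its requested file.
\end{prop}
\begin{proof}
Let $d_k=n$. By the MDS property, the vectors $\psi_m$ with $m\in D\setminus\{n\}$ are a basis of $\F_q^{K-1}$. The $F$ segments $x_{n,k',A}$ with $k'\in[K]$ and $n\in A\subseteq D$ therefore determine file $n$. Some are sent in Step 1, and it remains to find one member of each group of segments of file $n$.

Consider the group of Step 2 indexed by $A$ and $n$. All terms of $z_{k,A}$ other than $x_{n,k,A}$ are sent in Step 1, so user $k$ obtains $x_{n,k,A}$.

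Consider the group of Step 3 indexed by $H$ and $n$. For each $m\in H\setminus\{n\}$, the term $x_{m,k,H\setminus\{n\}}$ of $z_{k,H\setminus\{n\}}$ is linked to $s_{m,H}$. User $k$ can thus compute $\sum_{m\in H\setminus\{n\}}s_{m,H}$. Adding the transmitted sum gives $s_{n,H}$.
\end{proof}

\subsection{Performance}

\begin{prop}
The scheme uses memory at most $M_g$ and rate at most $R_g$.
\end{prop}
\begin{proof}
Let $\Psi:\F_q^N\to\F_q^{K-1}$ send the unit vector $e_n$ to $\psi_n$. Define a linear map $\Phi$ from $\Lambda^g\F_q^N$ to $\F_q^N\otimes\Lambda^{g-1}\F_q^{K-1}$ by
\[
\Phi(v_1\wedge\cdots\wedge v_g)=\sum_{i=1}^g v_i\otimes\bigwedge_{l\neq i}\Psi v_l .
\]
The right side is multilinear and alternating, so $\Phi$ is well defined. The coefficient vector of $z_{k,A}$ is $\Phi(\bigwedge_{n\in A}e_n)$, and hence a cache holds $\operatorname{rank}\Phi$ symbols.

Choose a basis of $\F_q^N$ with $N-K+1$ vectors in $\ker\Psi$. A wedge of basis vectors with two or more factors in $\ker\Psi$ is sent to zero. Therefore
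\[
\operatorname{rank}\Phi\leq\binom{K-1}{g}+(N-K+1)\binom{K-1}{g-1}=\binom Kg+(N-K)\binom{K-1}{g-1}=M_gF.
\]

Let $p=|P|$. Compared with sending all $pF$ segments, Step 2 saves $g\binom pg$ symbols, and Step 3 saves $g$ symbols for each $H$. The broadcast thus has $pF-g\binom{p+1}{g+1}$ symbols. Passing from $p$ to $p+1\leq K$ changes this number by $F-g\binom{p+1}{g}\geq0$. It is largest at $p=K$, where it equals $R_gF$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gain}]
By Theorem \ref{th:MN}, the uncoded tradeoff on $[0,N/K]$ is the segment from $(0,K)$ to $(M_1,R_1)$. We have $0<M_2<M_1$, and $\sigma_2>\sigma_1$ when $N<3K/2$. Memory sharing with $(M_2,R_2)$ then lies strictly below the interior of that segment.
\end{proof}

\section{Proofs of the Outer Bounds}\label{sec:outer}

Both bounds use only demands for $K$ distinct files.

\subsection{Broadcasts That Depend Only on Requested Files}

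The following lemma is a one-sided form of the rank bound for linear regenerating codes in \cite{PK,EMT,Duu}. We need the form in which node $0$ has no repair constraint, and prove it in the appendix.

\begin{lemma}\label{lem:tri}
Let $\pi_k:Z\to U_k$, $k\in[K]$, be linear maps. Let $\cC\subseteq Z^{K+1}$ be a subspace whose elements $(z_0,\ldots,z_K)$ satisfy the following.
\begin{enumerate}
\item If $z_1=\cdots=z_K=0$, then $z_0=0$.
\item For each $k\in[K]$ there is a linear map $G_k$ such that $z_k=G_k(\pi_kz_0,\ldots,\pi_kz_{k-1})$ whenever $z_i=0$ for all $i>k$.
\end{enumerate}
Then for every integer $h\geq1$,
\[
h(h+1)\dim\cC\leq h(h-1)(K+1)\dim Z+2\sum_{k=1}^Kk\dim U_k.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:exact}]
Let $\varphi(i)$ be the average of $\dim(Z_k\cap W_I)/F$ over all users $k$ and all $i$-subsets $I\subseteq[N]$. The function $I\mapsto\dim(Z_k\cap W_I)$ is supermodular, so $\varphi$ is convex. With $\alpha=\varphi(K)$ and $\beta=\varphi(K)-\varphi(K-1)$ we obtain
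\begin{equation}\label{eq:mem}
M\geq\varphi(N)\geq\alpha+(N-K)\beta .
\end{equation}

Fix a set $D$ of $K$ files and put $Z_k'=Z_k\cap W_D$. Form the external direct sums $Z=\bigoplus_kZ_k'$ and $U_n=\bigoplus_k\pi_nZ_k'$, and let $\pi_n:Z\to U_n$ act componentwise. Label the files in $D$ by $1,\ldots,K$ so that $\dim U_n$ is nonincreasing.

For each $s$ modulo $K$, consider the demand in which user $n+s$ requests file $n$. Since $X\subseteq W_D$, condition \eqref{eq:dec} gives linear maps $Q_n:W_n\to Z'_{n+s}$ with $w-Q_nw\in X$ for all $w\in W_n$. The map
\[
(w_1,\ldots,w_K)\mapsto\sum_n(w_n-Q_nw_n)\in X
\]
has a kernel of dimension at least $(K-R)F$. On this kernel put $z_n=Q_nw_n$, so that $w_n=\sum_i\pi_nz_i$. The tuples $(z_1,\ldots,z_K)$ therefore form a space of the same dimension, and in it $z_n$ is a linear function of $\pi_nz_1,\ldots,\pi_nz_K$.

Take the direct sum of these spaces over $s$. For every $n$, the $n$-th coordinate now lies in the same space $Z$. We may thus append the coordinate $z_0=z_1+\cdots+z_K$, which gives a space $\cC\subseteq Z^{K+1}$ of dimension at least $K(K-R)F$. Condition 1 of Lemma \ref{lem:tri} is clear. Condition 2 holds because $\pi_kz_k=\pi_kz_0-\sum_{1\leq i<k}\pi_kz_i$ when the later coordinates vanish.

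By the labeling, $2\sum_kk\dim U_k\leq(K+1)\sum_k\dim U_k$. Averaged over $D$, the quantities $\dim Z$ and $\sum_k\dim U_k$ equal $KF\alpha$ and $K^2F\beta$. Lemma \ref{lem:tri} yields
\begin{equation}\label{eq:lines}
K-R\leq\frac{K+1}{h(h+1)}\big(h(h-1)\alpha+K\beta\big),\qquad h\geq1.
\end{equation}

Let $g=g^*$, so that $g(g-1)(N-K)<K\leq g(g+1)(N-K)$. Some convex combination of \eqref{eq:lines} for $h=g$ and $h=g+1$ then has the form $K-R\leq\sigma(\alpha+(N-K)\beta)$. At $(\alpha,\beta)=(1/g,1/K)$ both right sides equal $(K+1)/(g+1)$, and so $\sigma=\sigma_g$. The bound now follows from \eqref{eq:mem}. Memory sharing between $(0,K)$ and $(M_g,R_g)$ attains it, and $g^*=1$ exactly when $N\geq3K/2$.
\end{proof}

\subsection{Arbitrary Linear Schemes}

A general broadcast may also cancel unrequested files inside the caches. To handle this we mix many copies of the subspaces by an MDS code and count ranks. Tensor products with MDS codes have been used to derive other rank inequalities in \cite{BGI}.

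Let $\cL=(V_1,\ldots,V_s)$ be a list of subspaces of $W$, with repetitions allowed. Give each entry its own indeterminate $\theta_i$, and let $\zeta$ be one more. Over the field of rational functions in these indeterminates, define
\[
S_\lambda(\cL)=\sum_iV_i\otimes t_\lambda(\theta_i)\subseteq W^\lambda,\qquad
\rho_\lambda(\cL)=\dim S_\lambda(\cL),\qquad
E_\lambda(\cL)=\{w:w\otimes t_\lambda(\zeta)\in S_\lambda(\cL)\}.
\]
Renaming the indeterminates does not change $\rho_\lambda$, and identifying some of them cannot increase it. We write $+$ for concatenation of lists and $j\cL$ for $j$ copies of $\cL$.

\begin{lemma}\label{lem:layer}
The following hold for $\lambda\geq1$.
\begin{enumerate}
\item[(a)] Appending $V$ to $\cL$ raises $\rho_\lambda$ by $\dim V-\dim(V\cap E_\lambda(\cL))$. The space $E_\lambda(\cL)$ grows with $\cL$ and shrinks with $\lambda$.
\item[(b)] $\sum_{\lambda\geq1}\dim E_\lambda(\cL)\leq\sum_i\dim V_i$.
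\item[(c)] $E_{\lambda+1}(\cL+V)\subseteq E_\lambda(\cL)$.
\item[(d)] $E_\lambda(j\cL)=\sum_iV_i$ for $\lambda\leq j$.
\item[(e)] If $\cL-i$ denotes $\cL$ without its $i$-th entry, then
\[
\sum_i\big(\rho_\lambda(\cL)-\rho_\lambda(\cL-i)\big)\leq(\lambda+1)\rho_\lambda(\cL)-\lambda\rho_{\lambda+1}(\cL).
\]
\end{enumerate}
\end{lemma}

Fix an integer $j\geq2$ and put $c=N/K$. Let $D$ be a uniformly random $K$-subset of $[N]$, and let the demand $d$ be a uniformly random bijection from $[K]$ to $D$. We use four lists:
\[
\cZ=(Z_k)_{k},\qquad \cW=(W_n)_{n\in D},\qquad \cV=(Z_k+W_{d_k})_k,\qquad \cT=\big(X\cap(Z_k+W_{d_k})\big)_k .
\]
Write $T_k$ for the entries of $\cT$. By \eqref{eq:dec}, $T_k+Z_k=Z_k+W_{d_k}$. The next lemma says that pairing the caches with the files at random loses little rank.

\begin{lemma}\label{lem:match}
For every fixed $D$,
\[
\E_d\,\rho_\lambda(j\cV)\geq\rho_\lambda(j\cZ+j\cW)-j2^j\lambda K^{1-1/j}F.
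\]
\end{lemma}

Put $E_\lambda^D=E_\lambda(j\cZ+j\cW)$. Let $p_\lambda$ be the average of $\dim(W_n\cap E^D_\lambda)/F$ over $D$ and $n\in D$. By Lemma \ref{lem:layer}, $p_\lambda$ is nonincreasing, equals $1$ for $\lambda\leq j$, and is eventually zero. There is thus an integer random variable $Y\geq j$ with $\Pr(Y\geq\lambda)=p_\lambda$. Let $a=Y/j-1$. We bound the memory and the rate in terms of $a$.

\begin{prop}\label{pr:mem}
$M\geq\E\,m_c(a)$.
\end{prop}
\begin{proof}
Let $u_\lambda$ be the average of $\dim(W_n\cap E^D_\lambda)/F$ over $D$ and $n\notin D$. If $N=K$, the terms with $u_\lambda$ below are absent. The spaces $W_n$ are independent, so Lemma \ref{lem:layer}(b) gives
\begin{equation}\label{eq:budget}
j(M+1)\geq\sum_\lambda p_\lambda+(c-1)\sum_\lambda u_\lambda .
\end{equation}
Take $n\in D$ and $n'\notin D$, and let $D'=(D\setminus\{n\})\cup\{n'\}$. Remove the $j$ copies of $W_n$ using part (c), and add those of $W_{n'}$ using part (a). This shows $E^D_{\lambda+j}\subseteq E^{D'}_\lambda$. Since $n\notin D'$, averaging gives $u_\lambda\geq p_{\lambda+j}$. By part (d), we also have $u_\lambda=u_1\geq p_{j+1}$ for $\lambda\leq j$. Hence
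\[
\sum_\lambda u_\lambda\geq jp_{j+1}+\sum_{\lambda>2j}p_\lambda=j\Pr(a>0)+j\,\E\max(a-1,0).
\]
Substituting this and $\sum_\lambda p_\lambda=j(1+\E a)$ into \eqref{eq:budget} proves the claim.
\end{proof}

\begin{prop}\label{pr:rate}
There is a constant $C_j$, depending only on $j$, such that
\[
\frac RK\geq\E\,\frac1{1+a}-\frac3j-C_jK^{-1/j}.
\]
\end{prop}
\begin{proof}
Let $\tau_\lambda=\rho_\lambda((j-1)\cT)$ and $\delta_\lambda=\rho_\lambda(j\cT)-\tau_\lambda$. By Lemma \ref{lem:layer}(a), deleting one copy of $T_k$ from $(j-1)\cT$ lowers the rank by at least as much as appending one more copy raises it. Summed over $k$, these increases are at least $\delta_\lambda$. Part (e) therefore gives
\[
(j-1)\delta_\lambda\leq(\lambda+1)\tau_\lambda-\lambda\tau_{\lambda+1}.
\]
Divide by $\lambda(\lambda+1)$ and sum over $\lambda\leq j^2$. The right side telescopes, and $\tau_1\leq\dim X$. Thus
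\begin{equation}\label{eq:tel}
RF\geq(j-1)\sum_{\lambda=1}^{j^2}\frac{\delta_\lambda}{\lambda(\lambda+1)}.
\end{equation}

To bound $\delta_\lambda$, give corresponding entries of the lists the same indeterminates. The space $S_\lambda((j-1)\cT)$ lies inside $S_\lambda((j-1)\cV+\cZ)$. Adding the last copy of $\cT$ to the latter space produces $S_\lambda(j\cV)$, because $T_k+Z_k=Z_k+W_{d_k}$. Consequently
\[
\delta_\lambda\geq\rho_\lambda(j\cV)-\rho_\lambda((j-1)\cV+\cZ)\geq\rho_\lambda(j\cV)-\rho_\lambda(j\cZ+(j-1)\cW).
\]
The second step holds since $(j-1)\cV+\cZ$ arises from $j\cZ+(j-1)\cW$ by identifying indeterminates. Next, append the files of the last copy of $\cW$ one at a time. By part (a),
\[
\rho_\lambda(j\cZ+j\cW)-\rho_\lambda(j\cZ+(j-1)\cW)\geq\sum_{n\in D}\big(F-\dim(W_n\cap E_\lambda^D)\big).
\]
Together with Lemma \ref{lem:match}, this gives $\E\,\delta_\lambda\geq KF\,(1-p_\lambda-j2^j\lambda K^{-1/j})$.

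Finally, $1-p_\lambda=\Pr(Y<\lambda)$, so
\[
\sum_{\lambda=1}^{j^2}\frac{1-p_\lambda}{\lambda(\lambda+1)}\geq\E\,\frac1{Y+1}-\frac1{j^2+1}.
\]
Since $Y\geq j$, we have $\frac{j-1}{Y+1}\geq\frac{j-1}{j+1}\cdot\frac jY\geq\frac1{1+a}-\frac2j$. Also $\frac{j-1}{j^2+1}\leq\frac1j$. Taking expectations in \eqref{eq:tel} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:asym}]
The function $f_c$ is convex and nonincreasing. By Jensen's inequality and Proposition \ref{pr:mem},
\[
\E\,\frac1{1+a}\geq\E f_c(m_c(a))\geq f_c(\E\,m_c(a))\geq f_c(M).
\]
In Proposition \ref{pr:rate}, choose $j\geq6/\epsilon$, and then $K_0$ with $C_jK_0^{-1/j}\leq\epsilon/2$.
\end{proof}

\subsection{Matching the Bounds}

\begin{proof}[Proof of Corollary \ref{cor:asym}]
The lower bound follows from Theorem \ref{th:asym}, since \eqref{eq:f} is continuous in $c$. By Theorems \ref{th:ach} and \ref{th:MN}, the normalized point $(m_c(a),1/(1+a))$ is achievable in the limit whenever $a$ or $1/a$ is a nonnegative integer. Comparison with \eqref{eq:f} gives cases 1 and 2.

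Between two consecutive positive values of $a$ of this kind, $m_c$ is affine and $1+a$ changes by a factor $\kappa\leq3/2$. On such an interval the chord of $1/(1+a)$ exceeds the function by a factor of at most $(1+\kappa)^2/(4\kappa)\leq25/24$. The achievable envelope, multiplied by $24/25$, is thus a convex function below all the points that define $f_c$. Hence it is below $f_c$.

For case 3 we exchange the roles of cache and broadcast. This elementary step uses virtual users, as in demand-private caching \cite{Kam}, and we do not claim it as new. Take the scheme of Theorem \ref{th:MN} with $K'=N^K$ virtual users, indexed by $v\in[N]^K$, and with $t=\lceil K'/(M+1)\rceil$. Real user $k$ stores the broadcast for the virtual demand in which each $v$ requests $v_k$. Its size is at most $K'/t-1\leq M$. Given $d$, the server sends the cache of virtual user $d$. User $k$ can then decode file $d_k$, and the rate is $Nt/K'\leq N/(M+1)+o(1)$.
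\end{proof}

\section{Conclusion}\label{sec:con}

Coded prefetching remains useful when files outnumber users. An MDS structure across the files lets each user discard the unrequested ones, at a memory cost of $1/K$ for each file beyond the $K$-th. The resulting scheme beats uncoded prefetching throughout $K<N<3K/2$, and the outer bounds show that linear schemes can do little more when $K$ is large.

Some questions are not resolved here. The threshold $3K/2$ is proved sharp only when the broadcast depends on the requested files alone. For arbitrary linear schemes, Corollary \ref{cor:asym} excludes a first-order gain on $[0,N/K]$ when $c\geq2$, which leaves $3/2\leq c<2$ open. Neither outer bound covers nonlinear schemes. The regenerating code bound behind Lemma \ref{lem:tri} has recently been extended to nonlinear codes \cite{Tian26}, and it would be interesting to know whether the caching bounds extend as well.

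\section*{Appendix: Proofs of Lemmas \ref{lem:tri}, \ref{lem:layer} and \ref{lem:match}}

The first two proofs use chains of kernels like those that define observability indices in linear systems theory.

\begin{proof}[Proof of Lemma \ref{lem:tri}]
Choose distinct scalars $\theta_0,\ldots,\theta_K$, and let $\Theta$ multiply coordinate $i$ by $\theta_i$. Put
\[
\cC_\lambda=\{z:\Theta^ez\in\cC\text{ for }0\leq e<\lambda\},
\]
and let $\omega=(K+1)\dim Z$. Counting constraints gives $\dim\cC_\lambda\geq\omega-\lambda(\omega-\dim\cC)$.

Let $L_{\lambda,k}$ be the space of coordinates $z_k$ of those $z\in\cC_\lambda$ that vanish beyond position $k$. By condition 1, $\dim\cC_\lambda=\sum_{k\geq1}\dim L_{\lambda,k}$. Fix $k\geq1$. Let $J$ be the invertible map on $U_k^k$ that multiplies coordinate $i$ by $\theta_i-\theta_k$, for $0\leq i<k$. Define
\[
O_l=\{y\in U_k^k:G_kJ^ey=0\text{ for }1\leq e\leq l\}.
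\]
Suppose that $z\in\cC_\lambda$ vanishes beyond $k$, and let $y=(\pi_kz_i)_{i<k}$. For $1\leq e<\lambda$, the word $(\Theta-\theta_k)^ez$ lies in $\cC$ and vanishes from position $k$ on. Condition 2 gives $y\in O_{\lambda-1}$ and $z_k=G_ky$.

The kernel of $G_k$ on $O_{\lambda-1}$ is $JO_\lambda$. Hence $\dim L_{\lambda,k}\leq\dim O_{\lambda-1}-\dim O_\lambda$, and these differences sum to at most $\dim O_0=k\dim U_k$. Therefore
\[
\sum_{\lambda=1}^h\big(\omega-\lambda(\omega-\dim\cC)\big)\leq\sum_{\lambda=1}^h\dim\cC_\lambda\leq\sum_kk\dim U_k,
\]
which rearranges to the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:layer}]
(a) Give $V$ the indeterminate $\zeta$. Then $V\otimes t_\lambda(\zeta)$ meets $S_\lambda(\cL)$ in $(V\cap E_\lambda(\cL))\otimes t_\lambda(\zeta)$. Monotonicity in $\cL$ is clear, and monotonicity in $\lambda$ follows by dropping the last coordinate.

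(b), (c) Let $\partial_\theta:W^{\lambda}\to W^{\lambda-1}$ send $(y_e)_e$ to $(y_{e+1}-\theta y_e)_e$. Its kernel is $W\otimes t_\lambda(\theta)$, and it sends $w\otimes t_\lambda(\theta')$ to $(\theta'-\theta)\,w\otimes t_{\lambda-1}(\theta')$. Thus $\partial_\zeta$ maps $S_\lambda(\cL)$ onto $S_{\lambda-1}(\cL)$ with kernel $E_\lambda(\cL)\otimes t_\lambda(\zeta)$. So $\dim E_\lambda=\rho_\lambda-\rho_{\lambda-1}$, with $\rho_0=0$, and (b) follows. For (c), apply $\partial_\theta$ on $W^{\lambda+1}$, where $\theta$ is the indeterminate of $V$. This eliminates $V$ and only rescales the other entries and the test vector.

(d) The $j$ vectors attached to the copies of $V_i$ span the whole space of length $\lambda\leq j$. Hence $V_i\subseteq E_\lambda\subseteq E_1=\sum_iV_i$.

(e) On $\bigoplus_iV_i$, let $\Theta$ multiply coordinate $i$ by $\theta_i$, and let $\Sigma$ add the coordinates. The map $\Omega v=(\Sigma\Theta^ev)_{0\leq e<\lambda}$ has rank $\rho_\lambda$. Call its kernel $\cN_\lambda$. Let $\cN'$ be the direct sum of the projections of $\cN_\lambda$ onto the individual coordinates. It contains $\cN_\lambda$ and is invariant under $\Theta$. By rank and nullity, the left side of (e) equals $\sum_i\dim V_i-\dim\cN'$.

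The space $B=\Sigma\Theta^\lambda\cN_\lambda$ has dimension $\dim\cN_\lambda-\dim\cN_{\lambda+1}=\rho_{\lambda+1}-\rho_\lambda$. For $v\in\cN_\lambda$ and $0\leq e<\lambda$, the vector $\Omega\Theta^{\lambda-e}v$ is zero before position $e$ and equals $\Sigma\Theta^\lambda v$ at position $e$. By this triangular form, $\dim\Omega\cN'\geq\lambda\dim B$. Thus
\[
\dim\cN'\geq\dim\cN_\lambda+\lambda(\rho_{\lambda+1}-\rho_\lambda).
\]
Since $\sum_i\dim V_i-\dim\cN_\lambda=\rho_\lambda$, this proves (e).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:match}]
Let $y_k$ be the $j$-tuple of indeterminates of the copies of $Z_k$, and let $x_n$ be that of $W_n$. Go through the files of $D$ in order. For each file $n$, choose a uniformly random unused user $k$ and substitute $x_n=y_k$. This produces a uniform bijection $d$, and it turns $S_\lambda(j\cZ+j\cW)$ into $S_\lambda(j\cV)$.

Consider a step with $m$ unused users, and let $\eta_k$ be the loss of rank if user $k$ is chosen. In the matrix whose columns are the current generators, only $jF$ columns involve $x_n$, and each has degree at most $\lambda-1$. A nonzero minor of maximal size is therefore a polynomial $p(x_n)$ of total degree at most $\Delta=(\lambda-1)jF$, with coefficients in the field generated by the other indeterminates. At $x_n=y_k$ its matrix has corank at least $\eta_k$. After column operations, $\eta_k$ of its columns vanish at that point, so $p$ has multiplicity at least $\eta_k$ there.

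Requiring degree at most $\Delta$ and multiplicity at least $\eta_k$ at each unused $y_k$ is a homogeneous linear system in the coefficients of a polynomial. The entries of this system are polynomials in the $y_k$. It has a nonzero solution when the $y_k$ are indeterminates, and hence it has one for every choice of their values. Choose them to be distinct points of a grid $\Gamma^j$, where $\Gamma$ lies in an extension of $\F_q$ and $|\Gamma|=\lceil m^{1/j}\rceil$. Lemma \ref{lem:SZ} gives $\sum_k\eta_k\leq\Delta(2m^{1/j})^{j-1}$.

The expected loss in this step is thus at most $2^{j-1}\Delta m^{-1/j}$. Summing over $m$ and using $\sum_{m=1}^Km^{-1/j}\leq2K^{1-1/j}$ completes the proof.
\end{proof}

\end{document}
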